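\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\def\hgt{\operatorname{height}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\g{\mathfrak{g}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\oS{\overline{S}}

\begin{document}

\title{Locally finite polycyclic smash products are catenary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $U(\g)\#G$ is catenary whenever $\g$ is a finite dimensional
solvable Lie algebra over an algebraically closed field and $G$ is a
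polycyclic-by-finite group acting on $\g$. The same holds for locally finite
actions on commutative and quantum algebras. For finite groups, this answers
two questions of Letzter and Lorenz affirmatively for a large class of
algebras. We also show that, in general, both answers are negative. Finally,
in characteristic zero, we prove that the algebras $U(\g)\#G$ above include
all noetherian cocommutative Hopf algebras having the strong second layer
condition and the descending chain condition on primes.
\end{abstract}

\maketitle

\section*{Introduction}

Over an algebraically closed field of characteristic zero, every
cocommutative Hopf algebra is a smash product $U(\g)\#G$. In all known
noetherian examples, $\g$ is finite dimensional and $G$ is
polycyclic-by-finite. Chains of prime ideals are understood at the two
extremes: Gabber \cite{Ga} proved that $U(\g)$ is catenary for solvable $\g$,
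and Letzter and Lorenz \cite{LL}, completing work of Roseblade \cite{R}, did
the same for $kG$. Neither proof extends to the smash product. The first, like
its descendants for quantum algebras \cite{GL}, \cite{YZ}, \cite{GLa}, needs
finite Gelfand--Kirillov dimension and a supply of normal elements, and $kG$
has in general neither. The second rests on the classification of the primes
of $kG$. Letzter and Lorenz asked for a ring theoretic explanation of their
result, in the form of a transfer principle for crossed products. We prove
such a principle, for polycyclic-by-finite groups as well as finite ones.

\begin{thmA}
Let $R$ be an affine noetherian domain over a field $k$. Assume that $R$ is
Auslander regular and twisted Calabi--Yau and has normal separation. Let $S$
be either
\begin{enumerate}
\item[(a)] a crossed product $R*G$ with $G$ finite, or
\item[(b)] a skew group algebra $R\#G$ for a locally finite action of a
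polycyclic-by-finite group $G$, where $k$ is algebraically closed and every
prime factor of $R$ is a domain or a PI-ring.
\end{enumerate}
Then $S$ is catenary. More precisely,
\begin{equation}\label{E:ht}
\hgt P'=\hgt P+1\quad\text{for all adjacent primes } P\subsetneq P'.
\end{equation}
\end{thmA}

Two primes are \textit{adjacent} if one strictly contains the other and no
prime lies strictly between them. A ring is \textit{catenary} if any two
chains of successively adjacent primes with the same ends have the same
length. \textit{Normal separation} means that $Q'/Q$ contains a nonzero normal
element of $R/Q$ for all primes $Q\subsetneq Q'$. The proof gives a formula:
$\hgt P$ is the homological grade of $S/P$ minus a group theoretic defect
$e(P)$. It also applies to $R=k$ over any field, and so contains the theorem
of \cite{LL}.

\begin{cor}
Let $k$ be algebraically closed and let $G$ be polycyclic-by-finite. Then
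$A\#G$ is catenary for every locally finite action of $G$ on any of the
following algebras $A$:
\begin{enumerate}
\item[i.] $U(\g)$, where $\dim\g<\infty$ and either $\g$ is solvable or
$\operatorname{char}k>0$;
\item[ii.] an affine commutative algebra;
\item[iii.] a quantum nilpotent algebra whose commutation parameters generate
a torsion-free group, such as generic quantum matrices.
\end{enumerate}
\end{cor}

Earlier work on mixed algebras of this kind includes that of Bell and
Sigur\dh sson \cite{BS} on catenarity in Ore extensions, and \cite{BL},
\cite{BBS} on the Dixmier--Moeglin equivalence for $U(\g)\#G$.

The questions actually posed in \cite[Section 4]{LL} concern an arbitrary
affine noetherian algebra $R$ and a finite group $\Gamma$. Does \eqref{E:ht}
pass from $R$ to $R*\Gamma$? Do adjacent primes of $R*\Gamma$ contract to
adjacent $\Gamma$-primes of $R$? Both answers are positive in case (a) of
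Theorem~A, but not in general.

\begin{thmB}
Over any algebraically closed field of characteristic zero, there is an affine
noetherian domain $R$ satisfying \eqref{E:ht} and a crossed product
$S=R*\Gamma$, with $|\Gamma|=2$, such that $S$ is a domain and is not
catenary. Moreover, $S$ has adjacent primes whose contractions are not
adjacent $\Gamma$-primes.
\end{thmB}

Our last result shows that the Corollary covers an intrinsically defined class
of Hopf algebras. It bears on the open problem of whether $G$ must be
polycyclic-by-finite when $kG$ is noetherian; see \cite{KL}, \cite{BBS}.

\begin{thmC}
Let $k$ have characteristic zero. Suppose that $U(\g)\#G$ is noetherian and
satisfies the strong second layer condition and the descending chain condition
on primes. Then $\g$ is finite dimensional and solvable, and $G$ is
polycyclic-by-finite. In particular:
\begin{enumerate}
\item[i.] a group is polycyclic-by-finite if and only if its group algebra
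over $k$ has these three properties;
\item[ii.] if $k$ is algebraically closed, then every cocommutative Hopf
algebra with these three properties is catenary.
\end{enumerate}
\end{thmC}

\begin{notat}
Algebras, and bimodules over them, are $k$-central. The symbol $\subset$
allows equality. Modules are left modules unless we say otherwise. An action
is \textit{locally finite} if each orbit spans a finite dimensional subspace.
\end{notat}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{prelim}

\textit{Until the end of Section \ref{proof}, $R$ is an Auslander regular,
twisted Calabi--Yau noetherian domain, $G$ is polycyclic-by-finite, and
$S=R*G$ is a crossed product satisfying the hypothesis in \textup{(\ref{hyp})}.}

\subsection{Normal eigenvectors}\label{hyp}
We assume that $G$ has a subgroup $G_0$ of finite index such that $R*G_0$ is a
skew group algebra for a locally finite action, and such that the following
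holds for all subgroups $H$ of finite index in $G_0$.
\begin{enumerate}
\item[(N)] If $Q$ is a prime of $R$, then each nonzero ideal $I$ of $R/Q$
contains a nonzero normal element. If $Q$ and $I$ are $H$-stable, this element
can be chosen to be an $H$-eigenvector.
\end{enumerate}
This is trivially true for $R=k$. We may take $G_0$ normal and poly-$\ZZ$.

\begin{lem}
The hypothesis holds in both cases of Theorem A.
\end{lem}

\begin{proof}
A nonzero ideal $I$ of $B=R/Q$ contains a product of nonzero primes, and hence
a nonzero normal element $a$. In case (a), take $G_0=1$.

In case (b), let $V$ be a finite dimensional $G$-stable generating subspace of
$R$. Choose a polycyclic subgroup $G_0$ of finite index whose image in $GL(V)$
has connected Zariski closure $\mathbb G$. Then $\mathbb G$ is solvable and
acts rationally on $R$. The image of $H$ is dense in $\mathbb G$, so $Q$ and
$I$ are $\mathbb G$-stable. If $B$ is PI, then $I$ meets the center of $B$
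nontrivially, and the Lie--Kolchin theorem gives a central eigenvector in $I$.

Let $B$ be a domain, and let $V'\subset I$ be the span of $\mathbb Ga$. By
Borel's theorem, the closure of the orbit of $[a]$ in $\mathbb P(V')$ contains
a fixed point $[b]$. Thus there is a discrete valuation ring $\cO\supset k$,
with residue field $k$ and fraction field $L$, and an element
$a'\in V'\otimes\cO$ specializing to $b$, such that $a'$ is an $L^*$-multiple
of a $\mathbb G(L)$-translate of $a$. So $a'$ is normal in $B\otimes L$. The
order of vanishing on $B\otimes L$ is additive, because $B$ is a domain.
Therefore $a'r=r'a'$ with $r\in B$ forces $r'\in B\otimes\cO$. Specializing
gives $bB\subset Bb$, and the reverse inclusion follows by symmetry.
\end{proof}

\subsection{Crossed products}\label{cross}
Put $S_N=R*N$ for $N\le G$. We write $g$ also for a homogeneous unit of degree
$g$, using the given splitting when $g\in G_0$. The following facts can be
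found in \cite[Sections 5, 14 and 16]{P}. Let $N$ be normal in $H\le G$.
\smallskip

(i) If $P$ is a prime of $S_H$, then $P\cap S_N$ is $H$-prime. The primes
minimal over it form a finite $H$-orbit with intersection $P\cap S_N$, and we
say that $P$ \textit{lies over} them. The regular elements of
$S_N/(P\cap S_N)$ form an Ore set of regular elements in $S_H/P$.\smallskip

(ii) (Going down.) Let $H/N$ be finite. If $P'$ lies over $L'$ and
$L\subset L'$ is prime, then some prime $P\subset P'$ lies over $L$.\smallskip

(iii) If $L$ is an $H$-stable prime of $S_N$ and $H/N$ has no nontrivial
finite normal subgroup, then $LS_H$ is prime.\smallskip

A subgroup of $G_0$ is \textit{small} if it is normal and of finite index in
$G$. To \textit{shrink} a small subgroup $H$ is to replace it by a small
subgroup $H'\subset H$, intersecting the subgroups under discussion with $H'$
and the ideals with the corresponding subrings. For instance, given
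$N\trianglelefteq H$, we can shrink $H$ so that $H/N$ is poly-$\ZZ$.

\subsection{Defect}\label{defect}
A subgroup of $G$ is \textit{orbital} if it has finitely many conjugates. Let
$X$ be a finitely generated abelian group on which a small subgroup acts. The
composition length $\ell$ of $X\otimes\mathbb Q$ is the same for all
sufficiently small subgroups, and we put
$e(X)=\operatorname{rank}X-\ell$. For orbital subgroups
$N'\trianglelefteq N$, define $e(N/N')$ by summing over the abelian factors of
an invariant series. In Roseblade's terms \cite{R}, this is the Hirsch number
minus the plinth length.

The function $e$ is nonnegative and additive, and it is unchanged on passing
to conjugates or to subgroups of finite index. Since $GL_1(\ZZ)$ is finite,
$e(N/N')=0$ if and only if, after shrinking $H$, the group $N/N'$ has a series
whose factors are centralized by $H$. In particular, $e$ vanishes on sections
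in which all $H$-orbits are finite.

\subsection{Grade}\label{grade}
An algebra $T$ is \textit{twisted Calabi--Yau} if it has a finite resolution
by finitely generated projective $T^e$-modules and $\Ext^*_{T^e}(T,T^e)$ is a
twisted bimodule $T_\nu$ concentrated in one degree. This property and
Auslander regularity pass to skew polynomial rings, by \cite[Theorem 0.2]{LWW}
and \cite[Theorem 4.2]{E}, and then to skew Laurent rings, by localization.
So, for every $N\le G_0$, the ring $T=S_N$ is a noetherian domain with both
properties.

The \textit{grade} $j(M)$ of a finitely generated $T$-module is the least $i$
with $\Ext^i_T(M,T)\ne0$. A module is \textit{$n$-pure} if all its nonzero
finitely generated submodules have grade $n$. We use three facts; see
\cite[Section 1]{Bj} and \cite[Section 4]{Lv}.\smallskip

(i) $j(M)=\min\{j(M'),j(M/M')\}$ for $M'\subset M$.\smallskip

(ii) $j(M/\varphi M)>j(M)$ for injective endomorphisms $\varphi$ of
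$M\ne 0$.\smallskip

(iii) (Gabber's maximality principle.) If $M$ is a finitely generated
submodule of an $n$-pure module, then among the finitely generated submodules
$Y\supset M$ with $j(Y/M)\ge n+2$ there is a largest one.\smallskip

For any $N\le G$ and any ideal $I$ of $S_N$, let $j(I)$ be the grade of the
$S_N$-module $S_N/I$. Grades are unchanged on restriction to a subgroup of
finite index, which gives a Frobenius extension. They are also unchanged on
induction, by faithful flatness. Now let $N\trianglelefteq H\le G$.\smallskip

(iv) If $I$ is an $H$-stable ideal of $S_N$, then $j(IS_H)=j(I)$. If $J$ is an
ideal of $S_H$, then $j(J\cap S_N)\le j(J)$, with equality when $H/N$ is
finite. Indeed, in the latter case $S_H/J$ is a finite sum of twisted copies
of $S_N/(J\cap S_N)$.\smallskip

(v) If $I$ is an $H$-prime ideal of $S_N$, then the primes minimal over $I$
have grade $j(I)$. Every $H$-stable ideal $I'\supsetneq I$ contains an element
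regular modulo $I$, and so $j(I')>j(I)$ by (ii).\smallskip

(vi) If $P$ is a prime of $S$ and $T=S_H$ with $H$ small, then $S/P$ is
$j(P)$-pure over $T$. Indeed, a nonzero $T$-submodule $Y$ generates a left
ideal that is a finite sum of twisted copies of $Y$, and $S/P$ embeds in a
finite direct sum of copies of this left ideal.

\subsection{Bimodules}\label{bimod}
Let $H$ be small and $T=S_H$. The first part of the next lemma is a direct
application of Van den Bergh duality \cite{V}. It takes over the role usually
played by Gelfand--Kirillov dimension.

\begin{lem}
\textup{(a)} A $T$-bimodule $X$ that is finitely generated on each side has
the same grade on both sides.

\textup{(b)} Let $X\neq 0$ be an $S$-$T$-bimodule, finitely generated on each
side and $n$-pure as a left $T$-module. Then every prime of $S$ minimal over
the left annihilator $\mathfrak a$ of $X$ has grade $n$.
\end{lem}

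\begin{proof}
(a) Let $m$ be the Calabi--Yau dimension, and put $E^q=\Ext^q_T({}_TX,T)$.
Since ${}_TX$ has a resolution by finitely generated free modules,
$\Ext_T^q({}_TX,T\otimes T)=E^q\otimes T$. So there is a spectral sequence
$$
\Ext^p_{T^e}(T,E^q\otimes T)\ \Longrightarrow\ \Ext^{p+q}_{T^e}(X,T^e).
$$
The term on the left is
$\Tor^{T^e}_{m-p}(T_\nu,E^q\otimes T)=\Tor^T_{m-p}(T_\nu,E^q)$. It vanishes
for $p\ne m$ and is isomorphic to $E^q$, as a vector space, for $p=m$. Hence
$j({}_TX)+m$ is the grade of $X$ over $T^e$. By symmetry, so is $j(X_T)+m$.

(b) The largest right submodule of $X$ of grade greater than $n$ is a
sub-bimodule, and so it is zero by (a). Thus $X_T$ is $n$-pure. Write
$P_1\cdots P_t\subset\mathfrak a$, with the $P_i$ minimal over $\mathfrak a$
and $t$ least. Every prime minimal over $\mathfrak a$ occurs here. Put
$Z_i=\{x\in X\mid P_1\cdots P_{i-1}x=0\}$, and let $Y_i$ be the image of
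$P_{i+1}\cdots P_tX$ in $X/Z_i$. Then $Y_i\ne0$ and $P_iY_i=0$. As a right
module, $X/Z_i$ embeds in a finite direct sum of copies of $X$. So $Y_i$ has
grade $n$ on the right, and hence on the left, giving $j(P_i)\le n$. On the
other hand, $S/\mathfrak a$ embeds in a finite direct sum of copies of
${}_SX$, so $j(P_i)\ge n$.
\end{proof}

\subsection{A principal ideal lemma}\label{pit}
The following argument adapts those of \cite{Ga} and \cite{GL}. Condition (N)
is not used, so the lemma applies to every $S_N$ in place of $S$.

\begin{lem}
Let $H$ be small and $T=S_H$. Let $P\subset P'$ be primes of $S$ with
$P\cap T$ prime, and let $c\in P'\cap T$ be nonzero and normal modulo
$P\cap T$. Then there is a prime $P''$ such that
$P\subsetneq P''\subset P'$ and $j(P'')=j(P)+1$, and such that $P''$ contains
a product of $G$-conjugates of $c$.
\end{lem}

\begin{proof}
Put $M=S/P$ and $n=j(P)$, and work in the Goldie quotient ring of $M$, where
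$c$ is a unit. The union of the $S$-$T$-bimodules $Mc^{-i}$ is $n$-pure over
$T$, by (\ref{grade}\,vi). Let $\widetilde M\supset M$ be the submodule of
this union given by (\ref{grade}\,iii). By maximality, $\widetilde M$ is
stable under left multiplication by $G$ and right multiplication by $T$. It
lies in some $Mc^{-s}$, so it is an $S$-$T$-bimodule finitely generated on
each side. The same is true of $X=\widetilde M/\widetilde Mc$. We have
$j(X)\ge n+1$ by (\ref{grade}\,ii). Moreover,
$X\cong\widetilde Mc^{-1}/\widetilde M$ has no nonzero submodule of grade at
least $n+2$, by maximality. Thus $X$ is $(n+1)$-pure.

Let $\mathfrak a\supset P$ be the left annihilator of $X$. Choose $i$ so that
right multiplication by $c^{i-1}$ and by $c^i$ have the same kernel on
$\widetilde M/M$. Then
$\mathfrak a^iM\subset\widetilde Mc^i\cap M\subset Mc$. Hence
$\mathfrak a\subset P'$, and in particular $X\ne0$. Take $P''\subset P'$
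minimal over $\mathfrak a$; then $j(P'')=n+1$ by Lemma \ref{bimod}.

Finally, let $c^*$ be the product of the normal elements $gc^{s+1}g^{-1}$,
where $g$ runs over a transversal for $H$ in $G$. Then
$c^*M\subset Mc^{s+1}$. So $c^*\widetilde M\subset Mc$, and
$c^*\in\mathfrak a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Controlled Ideals}\label{control}

\textit{Throughout this section, $H$ is a small subgroup of $G$.}

\subsection{Steady primes}\label{steady}
Call a prime $P$ of $S_H$ \textit{steady} if $P\cap S_N$ is prime for every
orbital subgroup $N\le H$. This property survives shrinking.

\begin{lem}
Let $P$ be a prime of $S$. If $H$ is sufficiently small, then the primes of
$S_H$ over which $P$ lies are steady.
\end{lem}

\begin{proof}
Choose $H$, and a prime $P_1$ of $S_H$ over which $P$ lies, so that the Goldie
rank $n$ of $S_H/P_1$ is least. It suffices to show that $P_1$ is steady. Let
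$\cQ$ be the quotient ring of $S_H/P_1$, and use bars for images in $\cQ$.

Let $H_1\subset H$ be small. The quotient ring $\cQ_1\subset\cQ$ of
$\oS_{H_1}$ is a product of simple artinian rings of rank at least $n$. Hence
it is simple of rank $n$. If $H_1\le H_2\le H$, then the localization
$\cQ_1\oS_{H_2}$ contains a full set of matrix units of $\cQ$, and so it is a
matrix ring over a domain. Thus $P_1\cap S_{H_2}$ is prime for all $H_2$ of
finite index in $H$.

Now let $N\le H$ be orbital, and take $H_2$ to be its normalizer in $H$. A
subgroup $H_3\supset N$ of finite index in $H_2$ stabilizes each prime minimal
over $P_1\cap S_N$. Since $P_1\cap S_N$ is $H_3$-prime, it is prime.
\end{proof}

\textit{Except in \textup{(\ref{trop})} and \textup{(\ref{eP})}, the letter
$P$ denotes a steady prime of $S_H$ for the rest of this section, and bars
denote images modulo $P$.} Put $B=\overline R$, a prime ring. Let $K$ be its
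quotient ring and $C$ the center of $K$. For orbital $N\le H$, the
localization $\Lambda_N=K\oS_N$ is a prime subring of the quotient ring of
$\oS_H$. We write $\Lambda=\Lambda_H$ and
$$
W=W(P)=\{g\in H\mid \overline g\in K\}.
$$
This is a normal subgroup of $H$, and $\Lambda_W=K$. We say that a normal
subgroup $N$ of $H$ \textit{controls} $P$ if $P=(P\cap S_N)S_H$. Equivalently,
$\oS_H$ is graded by $H/N$ in the obvious way; in that case $W\subset N$.

\subsection{Locally finite elements}\label{lf}
An element $q\in K$ \textit{normalizes} $B$ if $qB=Bq$. Elements of $C$ and of
$\overline W$ are examples.

\begin{lem}
\textup{(a)} Let $O$ be an $H$-stable set of elements normalizing $B$. Suppose
that $O$ lies in the ring generated by $B$ and finitely many elements
normalizing $B$. Then $O\subset B[b^{-1}]$ for a normal $H$-eigenvector
$0\neq b\in B$. In particular, the $H$-orbit of each element of $O$ spans a
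finite dimensional space.

\textup{(b)} Let $C'$ be a finite field extension of $C$ to which the action
of $H$ extends. Then $e(\Pi)=0$ for every finitely generated $H$-stable
subgroup $\Pi$ of $C'^*$.
\end{lem}

\begin{proof}
(a) If $q$ normalizes $B$, then $D(q)=\{r\in B\mid rq\in B\}$ is a nonzero
ideal. So (N) gives $O\subset B[a^{-1}]$ for some normal $a\ne0$. Apply (N)
again to obtain a normal eigenvector $0\neq b\in\sum_{h\in H}h(a)B$. Let
$q\in O$. Since $O$ is $H$-stable, $D(q)$ contains a power of each $h(a)$.
Hence every prime over $D(q)$ contains all $h(a)$, and therefore $b$. Thus
$D(q)$ contains a power of $b$.

(b) Represent $C'$ by matrices over $C$. Let $C_0$ be the $k$-algebra
generated by the entries of finitely many generators of $\Pi$ and of their
inverses. The coefficients of the characteristic polynomials of the elements
of $\Pi$ form an $H$-stable subset of $C_0$, to which (a) applies. So, for
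fixed $\pi\in\Pi$, all the elements $h(\pi)^{\pm1}$ satisfy monic equations
with coefficients in one finite dimensional $k$-subspace of $C_0$.
Consequently, $v(h(\pi))$ is bounded as $h$ varies, for each discrete
valuation $v$ of the finitely generated field $k(C_0,\Pi)$ over $k$.

Let $\Pi_0$ be the group of elements of $\Pi$ that are algebraic over $k$.
Finitely many such valuations embed $\Pi/\Pi_0$ in some $\ZZ^s$, so $H$ has
finite orbits on $\Pi/\Pi_0$. It has finite orbits on $\Pi_0$ too, since it
acts $k$-linearly.
\end{proof}

\subsection{Monomial actions}\label{trop}
The next lemma is a semilinear variant of Roseblade's Theorem D \cite{R}. The
use of valuations goes back to Bergman \cite{Be}.

Let $Z$ be a commutative domain, $C\subset Z$ a field, and $\cA\supset C^*$ a
group of units spanning $Z$. Assume that $X=\cA/C^*$ is free abelian of finite
rank, so that $Z$ is a factor of the Laurent polynomial ring $C[X]$. The
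tropical variety of $Z$ is the set $\Sigma\subset\Hom(X,\mathbb R)$ of
homomorphisms induced by valuations $Z\to\mathbb R\cup\{\infty\}$ trivial on
$C$. It is the support of a rational fan of pure dimension $\dim Z$. Its image
under restriction to a subgroup of $X$ is the tropical variety of the
corresponding subring; see \cite{BiG} and \cite[Chapter 3]{MS}. Furthermore,
by \cite[Theorem 1]{CP}, any two maximal cones are joined by a sequence of
maximal cones in which consecutive terms share a face of codimension one.

\begin{lem}
Let $H$ act on $Z$ by ring automorphisms stabilizing $C$ and $\cA$. Let
$X_0\subset X$ consist of the classes of the elements algebraic over $C$.
After shrinking $H$, there is an $H$-stable subgroup $X_1\supset X_0$ such
that $e(X_1/X_0)=0$ and $Z$ is free over the span $Z_1$ of $X_1$, with a
transversal for $X/X_1$ as a basis.
\end{lem}

\begin{proof}
The group $H$ permutes the finitely many rational subspaces $U_i$ spanned by
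maximal cones. Shrink $H$ so that it stabilizes each of them. For an
$H$-stable rational subspace $U$, let $U^\circ$ be the smallest such subspace
of $U$ for which all rational composition factors of $U/U^\circ$ have
dimension one. Then $U^\circ$ is unchanged when $U$ is replaced by a stable
rational hyperplane. If two maximal cones share a face of codimension one,
their spans are equal or meet in a hyperplane. By connectivity, therefore, all
the $U_i^\circ$ are equal to one subspace $V$.

Let $X_1$ be the annihilator of $V$ in $X$. The annihilator of $\sum U_i$ is
$X_0$, so $X_1/X_0$ is dual to $\sum U_i/V$. Hence $e(X_1/X_0)=0$. The kernel
$V$ of restriction to $X_1$ lies in every $U_i$. Consequently,
$\dim Z_1=\dim Z-\operatorname{rank}X/X_1$. So $Z$ has the same dimension as
the Laurent polynomial ring over $Z_1$ that maps onto it, and the map is an
isomorphism.
\end{proof}

\subsection{The control theorem}\label{ctrl}
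For $R=k$, the following is a form of Roseblade's control theorem \cite{R}.
The subgroup of class two in its proof is an idea of Zalesskii \cite{Z}.

\begin{prop}
After shrinking $H$, there is a normal subgroup $\Delta\supset W$ of $H$ that
controls $P$ and satisfies $e(\Delta/W)=0$.
\end{prop}

\begin{proof}
Put $\cG=K^*\overline H$, so that $\cG/K^*\cong H/W$. Let $\cC$ be the
centralizer of $K$ in $\cG$. Allowing all shrinkings of $H$, choose an abelian
normal subgroup $\cA$ of $\cG$ with $C^*\subset\cA\subset\cC$ and $\cA/C^*$ of
maximal rank. Allowing all further shrinkings, choose a normal subgroup
$\cB\subset\cC$ of $\cG$, containing $\cA$ in its center, with $\cB/\cA$
abelian of maximal rank. Write $K^*\cA/K^*=A/W$, and shrink $H$ so that $H/W$
and $H/A$ are torsion-free. Then $\cC/\cA$ is torsion-free and solvable.

By maximality, $\cA$ is the center of $\cB$. In fact, the centralizer
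$\mathcal D$ of $\cB$ in $\cC$ equals $\cA$. Otherwise, the last nontrivial
term $\mathcal D_1/\cA$ of the derived series of $\mathcal D/\cA$ would give a
group $\cB\mathcal D_1$ contradicting the choice of $\cB$.\smallskip

\textit{Step 1: $A$ controls $P$.} Let $Z$ be the $C$-span of $\cA$. The ring
$\Lambda_A=KZ\cong K\otimes_CZ$ is prime, so $Z$ is a domain. Its fraction
field $F$ lies in the quotient ring of $\oS_H$. Let $\Theta_0$ be the $F$-span
of $\cB$. Conjugation by $\cB$ acts on the lines $Fy$, for $y\in\cB/\cA$,
through distinct characters $\cB\to F^*$. So these lines are independent and
$\Theta_0$ is simple. Since $\cB/\cA$ is free abelian, the units of $\Theta_0$
are the elements of $F^*\cB$. The ring
$\Theta=K\Theta_0\cong K\otimes_C\Theta_0$ is simple as well, and $\cG$
normalizes it.

Suppose that $x\in\cG$ induces an inner automorphism of $\Theta$. Thus
$\theta x$ centralizes $\Theta$ for some unit $\theta=\sum\kappa_i\theta_i$,
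where $0\ne\kappa_i\in K$ and the $\theta_i\in\Theta_0$ are independent over
$C$. Comparing coefficients shows that $\kappa_1x$ centralizes $K$. Hence
$\kappa_1$ is normal in $K$, and so a unit. Replacing $x$ by $\kappa_1x$, we
may assume that $x\in\cC$. Then $\theta^{\pm1}$ centralize $K$ and lie in
$\Theta_0$, so $\theta\in F^*y$ for some $y\in\cB$. Therefore
$yx\in\mathcal D=\cA$. This shows that only the elements of $K^*\cB$ act on
$\Theta$ by inner automorphisms.

It follows that the $\Theta x$, for $x\in\cG/K^*\cB$, are pairwise
nonisomorphic simple bimodules, and so their sum is direct. Since
$\Theta=\bigoplus_{y\in\cB/\cA}KFy$, the sum
$\sum_{g\in H/A}\Lambda_A\overline g$ is direct, as claimed.\smallskip

\textit{Step 2.} Apply Lemma \ref{trop} to $Z$ and $X=\cA/C^*\cong A/W$. The
groups $X_1$ and $X_0$ correspond to normal subgroups $\Delta\supset A_0$ of
$H$. By Step 1 and the lemma, $\Delta$ controls $P$, and $e(\Delta/A_0)=0$.

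It remains to show that $e(X_0)=0$. The elements of $\cA$ that are algebraic
over $C$ span a field $C'$ of finite degree $\mu$ over $C$. The map
$a\mapsto a^\mu/N_{C'/C}(a)$ induces an $H$-equivariant homomorphism
$X_0\to C'^*$, which is injective because $X_0$ is torsion-free. Now apply
Lemma \ref{lf}(b).
\end{proof}

\subsection{The defect of a prime}\label{eP}
Given a prime $P$ of $S$, choose a steady prime $P_1$ over which $P$ lies, and
define
$$
e(P)=e(W(P_1)),\qquad d(P)=j(P)-e(P).
$$
Any two choices of $P_1$ become conjugate after shrinking, so $e(P)$ is well
defined. The same definitions apply to primes of $S_N$ for any $N$ of finite
index in $G$. Both $e$ and $j$ take the same value on primes that lie over a
common prime of some $S_H$.

\begin{lem}
Let $P\subset P'$ be primes of $S$.

\textup{(a)} $e(P)\le e(P')$.

\textup{(b)} If $N\trianglelefteq G$ and $j(P\cap S_N)=j(P)$, then
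$e(P)\le e(N)$.
\end{lem}

\begin{proof}
(a) Let $P$ and $P'$ lie over steady primes $P_1\subset P_1'$ of $S_H$. We may
assume that $P_1'$ is controlled by a group $\Delta'$ with
$e(\Delta')=e(P')$. Let $g\in W=W(P_1)$. By Lemma \ref{lf}(a), the
$H$-conjugates of $g$ span a finite dimensional space modulo $P_1$, and hence
modulo $P_1'$. As $S_H/P_1'$ is graded by $H/\Delta'$, they lie in finitely
many cosets of $\Delta'$. So $e(W\Delta'/\Delta')=0$, and
$e(W)\le e(\Delta')$.

(b) Shrink $H$ so that $H/(N\cap H)$ is poly-$\ZZ$. By (\ref{cross}\,iii) and
(\ref{grade}\,iv), the ideal $(P_1\cap S_{N\cap H})S_H\subset P_1$ is a prime
of grade $j(P_1)$. So it equals $P_1$, and $W(P_1)\subset N$.
\end{proof}

\subsection{Normal elements}\label{normal}
We return to a steady prime $P$ of $S_H$.

\begin{lem}
Let $W=\Delta_0\subset\dots\subset\Delta_s=\Delta$ be normal subgroups of $H$
such that $H$ centralizes each $\Delta_i/\Delta_{i-1}$. Then every nonzero
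$H$-stable ideal $J$ of $\oS_\Delta$ contains a nonzero normal element of
$\oS_H$.
\end{lem}

\begin{proof}
We first show, by induction on $i$, that every nonzero $H$-stable ideal $I$ of
$\Lambda_{\Delta_i}$ contains a nonzero central element of $\Lambda$. For
$i=0$ this is clear, since $\Lambda_W=K$ is simple.

Let $i>0$, and invert all nonzero central elements of $\Lambda$ that lie in
$\Lambda_{\Delta_{i-1}}$. It suffices to find a nonzero central element in the
localization of $I$, which we again call $I$. By induction,
$\Lambda_{\Delta_{i-1}}$ becomes a ring $\Theta$ with no $H$-stable ideals
other than $0$ and $\Theta$. Each $\Theta\overline f$, for $f\in\Delta_i$, is
stable under conjugation by $H$.

Choose a set $F$ of coset representatives for $\Delta_i/\Delta_{i-1}$, of
least size, such that $I$ meets $\sum_{f\in F}\Theta\overline f$ nontrivially.
We may assume that $1\in F$. This sum is direct. Otherwise, for some $f$, the
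coefficients of $\overline f$ in the relations would form a nonzero $H$-stable
ideal of $\Theta$, hence contain $1$, and $f$ could be dropped from $F$.
Similarly, $I$ contains an element $z$ of this sum whose coefficient at $1$ is
$1$. For $\kappa\in K$ and $h\in H$, the elements $\kappa z-z\kappa$ and
$\overline hz\overline h{}^{-1}-z$ of $I$ are supported on $F\setminus\{1\}$.
So they vanish, and $z$ is central.

Thus $KJ$ contains a nonzero central element $z$ of $\Lambda$. The ideal
$\{r\in B\mid rz\in J\}$ is nonzero and $H$-stable, so it contains a normal
eigenvector $b\neq 0$, by (N). The element $bz$ is as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The proof}\label{proof}

\textit{We fix primes $P\subsetneq P'$ of $S$.} Our objective is to find a
prime $P''$ with
\begin{equation}\label{E:goal}
P\subsetneq P''\subset P'\quad\text{and}\quad d(P'')=d(P)+1.
\end{equation}
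We argue by induction on the Goldie rank of $S/P$, simultaneously for all
subgroups of finite index in $G$.

\subsection{Induced primes}\label{induced}
This step parallels \cite[3.2]{LL}, but needs no second layer condition.
Suppose that $P\cap S_N$ is not prime for some $N\trianglelefteq G$. Replace
$N$ by the kernel of the action of $G$ on the primes minimal over $P\cap S_N$.
Then $N$ has finite index, and $P\cap S_N$ is still not prime.

Work in the quotient ring of $\oS=S/P$. Let $\epsilon_1,\dots,\epsilon_m$,
with $m>1$, be the primitive central idempotents of the quotient ring of
$\oS_N$. They are permuted transitively by $G$; let $G_1$ be the stabilizer of
$\epsilon_1$. Then $E=\sum\epsilon_i\oS$ is a prime ring with the same quotient
ring as $\oS$. The elements $g\epsilon_1g'^{-1}$, for $g,g'$ in a transversal
for $G/G_1$, are matrix units, and
$$
E\cong M_m(S_{G_1}/L),\qquad
L=\{s\in S_{G_1}\mid\epsilon_1\overline s=0\}.
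$$
So $L$ is a prime of smaller Goldie rank. For an ideal $I\supset L$ of
$S_{G_1}$, let $I^G$ be the inverse image in $S$ of $M_m(I/L)$. The ring
$T=S_{N\cap G_0}$ maps to diagonal matrices, and
$I^G\cap T=\bigcap_{g\in G}(I\cap T)^g$. In particular, $P=L^G$ and $L$ lie
over a common prime of $T$, and so $d(P)=d(L)$.

The ideal $\mathfrak c_0=\sum_i(\epsilon_i\oS_N\cap\oS_N)$ of $\oS_N$ is
nonzero and $G$-stable. So $\mathfrak c=\mathfrak c_0\oS$ is a nonzero ideal
of both $\oS$ and $E$. Hence $\mathfrak c\overline{P'}\mathfrak c$ is a
nonzero ideal of $E$ contained in $\overline{P'}$. Therefore some ideal
$L'\supsetneq L$ satisfies $L'^G\subset P'$. Choose $L'$ maximal; it is then
prime, since $I^GJ^G\subset(IJ+L)^G$.

By induction, there is a prime $L''$ with $L\subsetneq L''\subset L'$ and
$d(L'')=d(L)+1$. Let $P''\subset P'$ be minimal over $L''^G$. Lemma
\ref{bimod}, applied to $M_m(S_{G_1}/L'')$, gives $j(P'')=j(L'')$. By
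(\ref{grade}\,v), $P''\cap T$ cannot strictly contain the $G$-prime ideal
$L''^G\cap T$. So $P''$ and $L''$ lie over a common prime of $T$, and
\eqref{E:goal} follows.

\subsection{A divisor}\label{divisor}
\textit{We may now assume that $P\cap S_N$ is prime for all
$N\trianglelefteq G$.} Choose a small subgroup $H$ such that $P_1=P\cap S_H$
is steady. Then $W=W(P_1)$ is normal in $G$.

Let $\Delta\supset W$ be the largest normal subgroup of $H$ with
$e(\Delta/W)=0$. It is normal in $G$. It contains every normal subgroup $N$ of
a small subgroup of $H$ with $e(NW/W)=0$, because the product of the
conjugates of $N$ has the same property. By Proposition \ref{ctrl}, we can
shrink $H$ so that $\Delta$ controls $P_1$ and $\Delta/W$ has a series as in
Lemma \ref{normal}. Note that
$$
j(P\cap S_\Delta)=j(P)\quad\text{and}\quad e(\Delta)=e(P).
$$

Suppose first that $P'\cap S_\Delta\ne P\cap S_\Delta$. By Lemma \ref{normal},
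$P'\cap S_\Delta$ contains an element $c$ that is nonzero and normal modulo
$P_1$. Let $P''$ be the prime given by Lemma \ref{pit}. It contains a product
of conjugates of $c$, and so $P''\cap S_\Delta\supsetneq P\cap S_\Delta$. Thus
$$
j(P'')\ge j(P''\cap S_\Delta)\ge j(P)+1=j(P'').
$$
Lemma \ref{eP} now gives $e(P)\le e(P'')\le e(\Delta)=e(P)$, which proves
\eqref{E:goal}.

\subsection{A plinth}\label{plinth}
Suppose next that $P'\cap S_\Delta=P\cap S_\Delta$. Shrink $H$ so that $P'$
lies over a steady prime $P_1'\supset P_1$, controlled by a group $\Delta'$ as
in Proposition \ref{ctrl}. Since $P\cap S_\Delta$ is prime and $G$-stable,
$P_1'\cap S_\Delta=P_1\cap S_\Delta$. So $P_1$ and $P_1'$ have the same rings
$B$, $K$ and $\Lambda_\Delta$, and $W'=W(P_1')$ satisfies $W'\cap\Delta=W$.

If $W'/W$ were finite, then $\Delta'\subset\Delta$, and we would have
$j(P')=j(P_1'\cap S_{\Delta'})\le j(P)$. This is impossible. So, after
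shrinking, $H$ has a normal subgroup $A$ with
$$
W\subset A\subset W',\qquad A/W\cong\ZZ^r,\qquad e(A/W)=r-1,
$$
for some $r\ge1$. Put $N=A\Delta$ and $L=P_1'\cap S_N$. Then
$e(N)=e(A)=e(P)+r-1$.

\begin{lem}
$j(L)=j(P)+r$.
\end{lem}

\begin{proof}
We use the notation of (\ref{steady}) for $P_1$. Let $a_1,\dots,a_r$ be a
basis of $A$ modulo $W$, and let $q_i\in K$ be the image of $a_i$ modulo
$P_1'$. Put $z_i=q_i^{-1}\overline{a_i}\in\Lambda_N$. Reduction modulo $P_1'$
is a retraction $\Lambda_N\to\Lambda_\Delta$ sending each $z_i$ to $1$. The
$z_i$ normalize $\Lambda_\Delta$, and their commutators lie in
$\Lambda_\Delta$. Applying the retraction, we see that they are central in
$\Lambda_N$. Since $\Delta$ controls $P_1$,
$$
\Lambda_N=\Lambda_\Delta[z_1^{\pm1},\dots,z_r^{\pm1}]
$$
is a Laurent polynomial ring.

Let $L_i$ be the inverse image in $S_N$ of the prime $(z_1-1,\dots,z_i-1)$.
Then $L_0=P_1\cap S_N$ has grade $j(P)$, and $L_r=L$. The primes $L_{i-1}$ and
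$L_i$ are adjacent. Indeed, a prime between them survives in $\Lambda_N$, and
a prime $\mathfrak q\subsetneq(z_i-1)$ of
$\Lambda_\Delta[z_i^{\pm1},\dots,z_r^{\pm1}]$ satisfies
$\mathfrak q=(z_i-1)\mathfrak q$ and is therefore zero.

By Lemma \ref{lf}(a), applied to $P_1'$, there is a normal $H$-eigenvector
$b\neq 0$ with $bq_i^{-1}\in B$ for all $i$. The element $b(z_i-1)$ is normal
in $\oS_N$, and it lies in the image of $L_i$ but not in that of $L_{i-1}$. So
Lemma \ref{pit}, applied to $S_N$, gives $j(L_i)=j(L_{i-1})+1$.
\end{proof}

Shrink $H$ so that $H/N$ is poly-$\ZZ$. Then $P_1''=LS_H$ is a prime of grade
$j(P)+r$, with $P_1\subset P_1''\subset P_1'$. Its intersection with $S_{H'}$
is prime for every small $H'\subset H$, by (\ref{cross}\,iii). So, by going
down and Lemma \ref{steady}, we may assume that $P'$ contains a prime $P''$
lying over $P_1''$, and that $P_1''$ is steady. Since
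$A\subset W(P_1'')\subset N$, we obtain
$$
d(P'')=(j(P)+r)-(e(P)+r-1)=d(P)+1.
$$

It remains to check that $P\subset P''$. Let $D/\Delta$ be the largest finite
normal subgroup of $G/\Delta$. The primes $P$, $P'$ and $P''$ have the same
intersection with $S_\Delta$. So their intersections with $S_D$ are $G$-prime
ideals of the same grade. As $P'$ contains the other two primes,
(\ref{grade}\,v) shows that these three intersections coincide. By
(\ref{cross}\,iii), $(P\cap S_D)S$ is prime. It has grade $j(P)$, so it equals
$P$. Hence $P\subset P''$, and \eqref{E:goal} is proved in all cases.

\subsection{Proof of Theorem A and the Corollary}\label{pf}
By \eqref{E:goal}, $d(P')=d(P)+1$ whenever $P\subsetneq P'$ are adjacent.
Chains of primes have bounded length, by (\ref{grade}\,v). A minimal prime of
$S$ lies over the zero ideal of the domain $S_{G_0}$, by going down, and so it
has $j=e=0$. Therefore
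$$
\hgt P=j(P)-e(P)
$$
for all primes $P$, and \eqref{E:ht} follows. Together with Lemma \ref{hyp},
this proves Theorem A. When $G$ is finite, a prime of $S$ has the same height
as the primes of $R$ over which it lies. So adjacent primes contract to
adjacent $G$-primes.

For the Corollary, note that $U(\g)$ is Auslander regular \cite{Bj} and
twisted Calabi--Yau \cite{BZ}. In positive characteristic it is PI, and hence
has normal separation. For solvable $\g$ in characteristic zero, its prime
factors are domains \cite[3.7.2]{D}, and normal separation follows from Lie's
theorem. In case ii, $A\#G$ is a factor of $\operatorname{Sym}(V)\#G$ for a
finite dimensional $G$-module $V$, and catenarity passes to factor rings. In
case iii, normal separation and Auslander regularity are in
\cite[Section 4]{GLa}, the Calabi--Yau property follows from \cite{LWW}, and
the prime factors are domains by \cite[II.6.9]{BG}. \hfill\qed

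%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The hypotheses}\label{sharp}

\textit{In this section, $k$ has characteristic zero.}

\subsection{Proof of Theorem B}\label{example}
We glue two points of different heights, as in Nagata's commutative example
\cite[Appendix]{N}. A derivation makes this possible in an affine algebra;
ours is modelled on \cite[Example 2.10]{BS}.

Let $D$ be a commutative noetherian $k$-algebra with a derivation $\delta$,
and let $\Omega=D[\theta;\delta]$. By \cite[2.22]{GW}, each prime of $\Omega$
meets $D$ in a $\delta$-stable prime $\mathfrak q$. For each such
$\mathfrak q$, the ideal $\mathfrak q\Omega$ is prime, and it is the only
prime contracting to $\mathfrak q$ unless $\delta(D)\subset\mathfrak q$.

Let $k$ be algebraically closed, and put
$$
\cO=k[x^{\pm1},y],\qquad
\delta=2y\,\partial_x+(y^2-x^2+1)\,\partial_y .
$$
The zeros of $\delta$ are the points $(\pm1,0)$, with maximal ideals
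$\mathfrak m_\pm$. The polynomial $f=y^2-(x+1)^2$ satisfies $\delta f=2yf$. On
an irreducible invariant curve, $x$ is not constant, and so $df/dx=f$. This
forces $f=0$, since $df/f$ has only simple poles while $dx$ has a multiple
pole. Thus the only invariant curves are the two lines $y=\pm(x+1)$. They pass
through $(-1,0)$, but not through $(1,0)$. It follows also that $k$ is the
field of $\delta$-constants in $k(x,y)$, as it is on each line.

Put $\mathfrak m=\mathfrak m_+\cap\mathfrak m_-$ and $D=k+\mathfrak m$. This is
an affine $\delta$-stable subalgebra of $\cO$ containing $x^{\pm2}$. Its
$\delta$-stable primes are $0$, the ideals $\mathfrak l$ and $\mathfrak l'$ of
the two lines, and $\mathfrak m$. Adjoin a variable $v$ with $\delta v=0$, and
put $u=xv$ and $w=v^2$. Since $\delta u=(2y/x)u$ and $2y/x\in\mathfrak m$, we
can form the affine noetherian domains
$$
R=D[w^{\pm1}][\theta;\delta]\ \subset\ S=D[u^{\pm1}][\theta;\delta].
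$$
Here $u^2=x^2w$ is a unit of $R$, and $u\theta u^{-1}=\theta-2y/x$. So
$S=R\oplus Ru$ is a crossed product over $R$ of the group $\Gamma$ of order
two.\smallskip

\textit{$R$ satisfies \eqref{E:ht}.} By the remark on constants, the
$\delta$-stable primes of $D[w^{\pm1}]$ are the ideals
$(\mathfrak q,\mathfrak w)$, where
$\mathfrak q\in\{0,\mathfrak l,\mathfrak l',\mathfrak m\}$ and $\mathfrak w$ is
a prime of $k[w^{\pm1}]$. So the primes of $R$ are the ideals
$(\mathfrak q,\mathfrak w)R$ with $\mathfrak q\ne\mathfrak m$, together with
the primes of $R/\mathfrak mR=k[w^{\pm1},\theta]$. Give the former the rank
$\hgt\mathfrak q+\hgt\mathfrak w$, and the latter the rank $2$ plus their
height in $k[w^{\pm1},\theta]$. In an inclusion of primes, one can always
increase $\mathfrak q$ one step at a time while keeping $\mathfrak w$ fixed.
Hence adjacent primes differ in rank by one, and rank equals height.\smallskip

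\textit{$S$ is not catenary.} Setting $v=1$ maps $D[u^{\pm1}]$ onto
$D[x]=\cO$, compatibly with $\delta$. The kernel $\mathfrak p$ has height one.
Let $\mathfrak p'$ be the inverse image of $\mathfrak m_+$. No invariant curve
passes through $(1,0)$, so consecutive terms of
$$
0\subsetneq\mathfrak pS\subsetneq\mathfrak p'S
$$
are adjacent. But
$0\subsetneq\mathfrak lS\subsetneq\mathfrak mS\subsetneq\mathfrak p'S$ is a
longer chain of primes. Finally, $\mathfrak pS$ and $\mathfrak p'S$ contract to
$(w-1)R$ and $(\mathfrak m,w-1)R$, and the $\Gamma$-stable prime
$(\mathfrak l,w-1)R$ lies strictly between these. \hfill\qed

\subsection{Proof of Theorem C}\label{converse}
Put $\cH=U(\g)\#G$, and let $E$ be the injective hull of the trivial module
$k$. By the second layer condition, each finitely generated submodule of $E$
is annihilated by a product of primes from the link closure of the
augmentation ideal \cite[11.4]{GW}. A prime linked to one of finite
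codimension has finite codimension. So $E$ is the directed union of its finite
dimensional submodules $V$. Let $\mathfrak n_V\subset\g$ and $N_V\subset G$ be
the kernels of the actions on $V$. By freeness, $E$ is injective over the
enveloping algebra of any subalgebra of $\g$, and over the group algebra of
any subgroup of $G$.

Neither $\cH$ nor its factor $kG$ has an infinite chain of proper ideals
$I_1\supset I_2\supset\cdots$ in which each $I_i$ contains an element regular
modulo $I_{i+1}$. For we could choose primes $P_1\supset P_2\supset\cdots$
with $P_i$ minimal over $I_i$. These would be distinct, since a regular
element of a noetherian ring lies in no minimal prime \cite[4.1.3]{McCR}.

Nonzero elements of $\g/\mathfrak n_V$ are regular in
$\cH/\mathfrak n_V\cH$. So there is a smallest $\mathfrak n_V$, and it
annihilates $E$. But injective modules over a domain are divisible. Hence this
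$\mathfrak n_V$ is zero, and $\dim\g<\infty$. By Weyl's theorem, $k$ is a
direct summand of $E$ over a Levi subalgebra $\mathfrak s$ of $\g$. So $k$ is
injective over $U(\mathfrak s)$, which forces $\mathfrak s=0$.

Similarly, $g-1$ is regular in a group algebra when $g$ has infinite order. So
there is an $N=N_V$ such that $N/N_{V'}$ is periodic for all $V'\supset V$.
Since $kG$ is noetherian, all subgroups of $G$ are finitely generated and have
noetherian group algebras. By Schur's theorem, the linear groups $N/N_{V'}$
are finite. Thus $E$ is semisimple over $kN$, and its summand $k$ is
injective. Being its own dual, $k$ is then flat over $kN$, and hence
projective. Therefore $N$ is finite. Finally, the linear group $G/N$ has the
maximal condition on subgroups, so it is polycyclic-by-finite by the Tits
alternative. Hence so is $G$.

Group algebras of polycyclic-by-finite groups are known to have the three
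properties; see \cite[Section 1]{LL}. This gives i. Statement ii follows from
the Cartier--Gabriel--Kostant decomposition and the Corollary. \hfill\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks}\label{remarks}

Theorem C does not settle the noetherian problem for group algebras. Besides
characteristic zero, its proof uses the chain condition on primes and the
local finiteness of the injective hull of the trivial module. We do not know
whether either of these follows from noetherianity.

In Theorem A(b), the assumption on prime factors serves only to produce the
eigenvectors in (N). This leaves the following
\bigskip\newline
\textbf{Question.}
\textit{Does normal separation imply \textup{(N)}, after passing to a subgroup
of finite index, for every locally finite action of a polycyclic group on an
affine noetherian algebra over an algebraically closed field?}
\bigskip\newline
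A positive answer would remove that assumption.

\end{document}
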